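\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\splito{\rightleftarrows}
\newdir{ >}{{}*!/-8pt/@{>}}

\theoremstyle{plain}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}

\begin{document}

\title[A short proof of the relative $3\times 3$ lemma]{A short proof of the
$3\times 3$ lemma in $\Sigma$-protomodular and $\Sigma$-Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $3\times 3$ lemma of Bourn and Montoli for pointed
regular $\Sigma$-protomodular categories. Exactness follows from one lifting
property, obtained by applying the definition of a strong point to a single
pullback. A similar argument gives the denormalized lemma in regular
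$\Sigma$-Mal'tsev categories, under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

The $3\times 3$ lemma compares the outer rows of a commutative diagram
\begin{equation}\label{norm}
\vcenter{\xymatrix{
K[\phi] \ar@{ >->}[r] \ar@{ >->}[d]_{k_\phi} &
K[f] \ar[r]^{K(x)} \ar@{ >->}[d]^{k_f} & K[f'] \ar@{ >->}[d]^{k_{f'}}\\
K[x] \ar@{ >->}[r]^{k_x} \ar@{->>}[d]_{\phi} &
X \ar@{->>}[r]^{x} \ar@{->>}[d]^{f} & X' \ar@{->>}[d]^{f'}\\
U \ar[r]_u & Y \ar[r]_y & Y'}}
\end{equation}
whose columns and middle row are short exact sequences: if one of them is exact,
so is the other. Bourn proved it in pointed regular protomodular categories
\cite{B3x3}. He also proved a \emph{denormalized} form, with kernel pairs in
place of kernels, in regular Mal'tsev categories \cite{Bden}. These results were
extended to normal subtractive categories by Z.~Janelidze \cite{J} and to Goursat
categories by Lack \cite{L}, respectively.

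Monoids fall outside all these settings, but they satisfy a $3\times 3$ lemma for
special Schreier extensions \cite{MMS}. Bourn and Montoli \cite{BM} studied this
phenomenon in categories that are protomodular \cite{BMMS} or Mal'tsev
\cite{Bpar} only with respect to a class $\Sigma$ of split epimorphisms. Their
main result is the \emph{lower $3\times 3$ lemma} \cite[Theorem 6.7]{BM}, which
deduces the $\Sigma$-exactness of the lower row of \eqref{norm} from that of the
upper row. Their proof is the only one we know in this generality. It passes
through a pushout property of $\Sigma$-special maps, a criterion for
monomorphisms, a criterion for pullbacks, a short five lemma based on the
Barr--Kock theorem, and a criterion for regular pushouts
\cite[5.6, 5.7, 5.9, 5.10]{BM}.

Our purpose is to show that this chain can be replaced by one observation, Lemma
\ref{lift}: a lifting problem along a $\Sigma$-special map can be solved as soon
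as it can be solved on the kernel. Used twice, it shows that $u$ is the kernel of
$y$. Used on the transposed square, it gives the upper $3\times 3$ lemma. To see
that $y$ is $\Sigma$-special we keep the idea of \cite[6.5, 6.6]{BM}, which we
carry out directly on one object of $2\times 2$ matrices. We also recover the
denormalized lemmas \cite[Theorems 4.6 and 4.10]{BM}, and find that a single
$\Sigma$-special map, $f$ or $x$, makes the exactness of the two outer rows
equivalent. No result of \cite{BM} is used in the proofs.

Section \ref{points} collects the definitions, and Section \ref{regular}
introduces the object of matrices. Section \ref{denormalized} treats the
denormalized lemma and is not needed afterwards. The lifting property is proved
in Section \ref{proto}, and the upper and lower lemmas in Section
\ref{normalized}. The main result, Theorem \ref{lower}, depends only on Lemmas
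\ref{square} and \ref{lift} and on a special case of the latter, Corollary
\ref{ker}. Section \ref{remark} shows that two of its hypotheses cannot be
removed.

\section{Classes of points}\label{points}

Categories are assumed to have finite limits. We write $R[f]$ for the kernel pair
of $f$, with projections $d_0,d_1$ and diagonal $s_0$. In a pointed category,
$k_f\colon K[f]\to X$ is the kernel of $f\colon X\to Y$.

A \emph{point} $(f,s)\colon A\splito B$ in $\EE$ consists of two morphisms with
$fs=1_B$. Points form a category $Pt\EE$, whose finite limits are computed
levelwise. We fix a class $\Sigma$ of points that is stable under pullback. The
following notions come from \cite{BMMS,Bpar,BM}.

\begin{defi}
An equivalence relation $R$ on $X$ is a \emph{$\Sigma$-equivalence relation} if
the point $(d_0,s_0)\colon R\splito X$ lies in $\Sigma$. A morphism $f$ is
\emph{$\Sigma$-special} if $R[f]$ is a $\Sigma$-equivalence relation.
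\end{defi}

\begin{defi}
The class $\Sigma$ is:
\begin{enumerate}
\item \emph{point-congruous} if it is closed under finite limits in $Pt\EE$;
\item \emph{$2$-regular} ($\EE$ being regular) if the codomain of a levelwise
regular epimorphism of points lies in $\Sigma$ whenever its domain and its kernel
pair do;
\item \emph{equi-consistent} ($\EE$ being pointed) if the following holds. Let
$R$ and $S$ be equivalence relations on $A$ and $B$, and let
$(g,t)\colon A\splito B$ be a point inducing a point
$(\bar g,\bar t)\colon R\splito S$. Suppose that $R$ is a $\Sigma$-equivalence
relation, and that $\Sigma$ contains $(g,t)$ and the restriction
$K[d_0^R]\splito K[d_0^S]$ of $(\bar g,\bar t)$. Then $\Sigma$ contains
$(\bar g,\bar t)$.
\end{enumerate}
\end{defi}

The Schreier points of monoids have all three properties, see \cite{BM}.

\section{The regular context}\label{regular}

From now on $\EE$ is regular. We argue with generalized elements in the usual way
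(see, for instance, \cite{CKP}). An \emph{element} of $A$ is a morphism $T\to A$,
and ``there is'' allows us to precompose first with a regular epimorphism
$T'\to T$. Thus $h\colon A\to B$ is a regular epimorphism exactly when every
element of $B$ has the form $h(a)$. A condition built from equations, ``and'' and
``there is'' defines a subobject, constructed by finite limits and images.

Consider a commutative square
\begin{equation}\label{sq}
\vcenter{\xymatrix{X \ar[r]^x \ar[d]_f & X' \ar[d]^{f'}\\ Y \ar[r]_y & Y'.}}
\end{equation}
It induces $R(f)\colon R[x]\to R[y]$ and $R(x)\colon R[f]\to R[f']$ and, if $\EE$
is pointed, $K(f)\colon K[x]\to K[y]$ and $K(x)\colon K[f]\to K[f']$. Let
$D\subseteq X^4$ be the object of matrices
\[
\begin{pmatrix}a&b\\ c&d\end{pmatrix}
\qquad\text{with rows in $R[x]$ and columns in $R[f]$.}
\]
Reading a matrix as a pair of rows identifies $D$ with the kernel pair of $R(f)$.
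Reading it as a pair of columns identifies $D$ with the kernel pair of $R(x)$.
Hence $R(f)$ is $\Sigma$-special when the \emph{top row} point $D\splito R[x]$
lies in $\Sigma$, and $R(x)$ is $\Sigma$-special when the \emph{left column}
point $D\splito R[f]$ does. The sections repeat the row or the column.

\begin{lma}\label{square}
In the square \eqref{sq}:
\begin{enumerate}
\item if $\Sigma$ is point-congruous and $f,f'$ are $\Sigma$-special, then so is
$R(f)$, and so is $K(f)$ when $\EE$ is pointed;
\item if $\Sigma$ is $2$-regular, $f,R(f)$ are regular epimorphisms and $x,R(x)$
are $\Sigma$-special, then $y$ is $\Sigma$-special.
\end{enumerate}
\end{lma}

\begin{proof}
(1) The morphism of points $(R(x),x)$ from $R[f]\splito X$ to $R[f']\splito X'$
has kernel pair $D\splito R[x]$ and kernel $R[K(f)]\splito K[x]$.

(2) The morphism of points $(R(f),f)$ from $R[x]\splito X$ to $R[y]\splito Y$ has
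kernel pair $D\splito R[f]$.
\end{proof}

\section{The denormalized $3\times 3$ lemma}\label{denormalized}

\begin{defi}[\cite{Bpar}]
The category $\EE$ is \emph{$\Sigma$-Mal'tsev} if, for all points
$(f,s)\colon A\splito B$ in $\Sigma$ and $(g,t)\colon C\splito B$, no proper
subobject of $A\times_BC$ contains both $(1_A,tf)$ and $(sg,1_C)$.
\end{defi}

The next lemma is a case of Bourn's permutability result
\cite[Proposition 2.8]{Bpar}.

\begin{lma}\label{perm}
Let $\EE$ be a regular $\Sigma$-Mal'tsev category, and let $f$ or $x$ be
$\Sigma$-special in \eqref{sq}. If $x(a)=x(b)$ and $f(a)=f(c)$, there is $d$ with
$x(d)=x(c)$ and $f(d)=f(b)$.
\end{lma}

\begin{proof}
The triples $(a,b,c)$ form the pullback of the points $R[x]\splito X$ and
$R[f]\splito X$, one of which is in $\Sigma$. The subobject where $d$ exists
contains the triples $(a,b,a)$, with $d=b$, and the triples $(a,a,c)$, with
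$d=c$. So it is the whole pullback.
\end{proof}

A fork $G\rightrightarrows A\to B$ is \emph{exact} if it consists of a regular
epimorphism and its kernel pair, and \emph{$\Sigma$-exact} if moreover this
epimorphism is $\Sigma$-special. Consider a commutative diagram with exact
columns and exact middle row:
\begin{equation}\label{denorm}
\vcenter{\xymatrix{
R[\phi] \ar@<2pt>[r] \ar@<-2pt>[r] \ar@<2pt>[d] \ar@<-2pt>[d] &
R[f] \ar[r]^{R(x)} \ar@<2pt>[d] \ar@<-2pt>[d] &
R[f'] \ar@<2pt>[d] \ar@<-2pt>[d]\\
R[x] \ar@<2pt>[r] \ar@<-2pt>[r] \ar@{->>}[d]_{\phi} &
X \ar@{->>}[r]^x \ar@{->>}[d]^f & X' \ar@{->>}[d]^{f'}\\
W \ar@<2pt>[r]^{y_0} \ar@<-2pt>[r]_{y_1} & Y \ar[r]_y & Y'.}}
\end{equation}
As in \cite{L}, the lemma reduces to an exchange of the two kernel pairs on $X$.

\begin{theo}
Let $\EE$ be a regular $\Sigma$-Mal'tsev category. In diagram \eqref{denorm}:
\begin{enumerate}
\item if $f$ or $x$ is $\Sigma$-special, the upper row is exact if and only if
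the lower row is;
\item if $\Sigma$ is point-congruous and the middle and lower rows are
$\Sigma$-exact, so is the upper row;
\item if $\Sigma$ is $2$-regular and the middle and upper rows are
$\Sigma$-exact, so is the lower row.
\end{enumerate}
\end{theo}

\begin{proof}
The map $y$ is a regular epimorphism, since $yf=f'x$ is. As $\phi$ is epic,
$(y_0,y_1)$ induces $t\colon W\to R[y]$ with $t\phi=R(f)$. As $\phi$ is a regular
epimorphism, $t$ is monic if and only if $R[\phi]=R[t\phi]=D$. Therefore the
upper row is exact if and only if $t$ is monic and $R(x)$ is a regular
epimorphism. The lower row is exact if and only if $t$ is invertible, that is,
$t$ is monic and $R(f)$ is a regular epimorphism.

Suppose that $R(x)$ is a regular epimorphism, and take an element $(f(b),f(e))$
of $R[y]$. Then $(x(b),x(e))$ lies in $R[f']$, so it equals $(x(a),x(c))$ with
$f(a)=f(c)$. Lemma \ref{perm} gives $d$ with $x(d)=x(e)$ and $f(d)=f(b)$. So
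$(d,e)\in R[x]$ lifts our element, and $R(f)$ is a regular epimorphism. The
converse follows by transposing \eqref{sq}. This proves (1).

Now (2) follows from Lemma \ref{square}(1) for the transposed square, and (3)
from Lemma \ref{square}(2).
\end{proof}

\section{$\Sigma$-protomodular categories}\label{proto}

\begin{defi}[\cite{BMMS,Bpar}]
The category $\EE$ is \emph{$\Sigma$-protomodular} if every point
$(f,s)\colon A\splito B$ in $\Sigma$ is \emph{strong}: for each $B'\to B$, no
proper subobject of $A$ contains both $s$ and the projection
$B'\times_BA\to A$.
\end{defi}

When $\EE$ is pointed we may take $B'=0$. So \emph{a subobject containing the
section and the kernel of a point in $\Sigma$ is the whole object}. This familiar
principle, which underlies the split short five lemma of \cite{BMMS}, is all we
need.

\begin{lma}\label{lift}
Let $\EE$ be a pointed regular $\Sigma$-protomodular category. Consider morphisms
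\[
B\xleftarrow{\ p\ }A\xrightarrow{\ q\ }C\xrightarrow{\ g\ }C'
\]
such that $g$ is $\Sigma$-special and every element of $K[g]$ has the form $q(m)$
with $p(m)=0$. Whenever $gq(a)=g(b)$, there is $c$ with $p(c)=p(a)$ and $q(c)=b$.
\end{lma}

\begin{proof}
The pairs $(a,b)$ with $gq(a)=g(b)$ form the pullback $P\splito A$ of the point
$R[g]\splito C$ along $q$, and this pullback lies in $\Sigma$. Consider the
subobject of $P$ where $c$ exists. It contains the section $a\mapsto(a,q(a))$, by
taking $c=a$. It contains the kernel, made of the pairs $(0,b)$ with $b\in K[g]$,
by hypothesis. So it is all of $P$.
\end{proof}

For a square of regular epimorphisms, the conclusion is the regular pushout
property of \cite[Corollary 5.10(2)]{BM}. The lemma does not require a
commutative square, however, so we may also take $q=1_A$. This gives:

\begin{coro}\label{ker}
In such a category, if $g$ is $\Sigma$-special and $p\,k_g=0$, then $g(a)=g(b)$
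implies $p(a)=p(b)$. In particular, a $\Sigma$-special regular epimorphism is the
cokernel of its kernel. \qed
\end{coro}

\section{The upper and lower $3\times 3$ lemmas}\label{normalized}

A sequence $K\to A\to B$ is \emph{$\Sigma$-exact} if it consists of a
$\Sigma$-special regular epimorphism and its kernel. By Corollary \ref{ker}, it
is then a short exact sequence. In this section $\EE$ is a pointed regular
$\Sigma$-protomodular category, and \eqref{norm} is a commutative diagram whose
three columns and middle row are $\Sigma$-exact. We begin with
\cite[Proposition 6.2]{BM}.

\begin{prop}
If $\Sigma$ is point-congruous and the lower row of \eqref{norm} is
$\Sigma$-exact, then the upper row is $\Sigma$-exact.
\end{prop}

\begin{proof}
Since $u$ is monic, $K[\phi]=K[x]\cap K[f]$, which is the kernel of $K(x)$. The
map $K(x)$ is $\Sigma$-special by Lemma \ref{square}(1) for the transposed
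square. Since $K(f)=\phi$ is a regular epimorphism, Lemma \ref{lift} applies to
$(p,q,g)=(x,f,y)$. Given an element $x(a)$ of $K[f']$, take $b=0$. We get
$c\in K[f]$ with $x(c)=x(a)$, so $K(x)$ is a regular epimorphism.
\end{proof}

We come to the main result, \cite[Theorem 6.7]{BM}.

\begin{theo}\label{lower}
Let $\EE$ be a pointed regular $\Sigma$-protomodular category, with $\Sigma$
point-congruous, $2$-regular and equi-consistent. If the columns, the middle row
and the upper row of \eqref{norm} are $\Sigma$-exact, then the lower row is
$\Sigma$-exact.
\end{theo}

\begin{proof}
The map $y$ is a regular epimorphism, since $yf=f'x$ is. From
$yu\phi=f'xk_x=0$ we get $u=k_yt$ for a unique $t\colon U\to K[y]$, and
$t\phi=K(f)$. By Lemma \ref{square}(1), $K(f)$ and $R(f)$ are $\Sigma$-special.

\smallskip
\emph{Step 1: $K(f)$ and $R(f)$ are regular epimorphisms.} Since $K(x)$ is a
regular epimorphism, Lemma \ref{lift} applies to $(p,q,g)=(f,x,f')$. Given an
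element $f(a)$ of $K[y]$, take $b=0$. We get $c\in K[x]$ with $f(c)=f(a)$. Given
an element $(f(a),f(a'))$ of $R[y]$, take $b=x(a')$. We get $(c,a')\in R[x]$ with
$f(c)=f(a)$.

\smallskip
\emph{Step 2: $u$ is the kernel of $y$.} The kernel of $K(f)$ is $K[x]\cap K[f]$,
which equals $K[\phi]$ because the upper row is exact. By Corollary \ref{ker}
with $g=K(f)$ and $p=\phi$, the equality $t\phi(a)=t\phi(b)$ implies
$\phi(a)=\phi(b)$. As $\phi$ is a regular epimorphism, $t$ is monic. By Step 1 it
is also a regular epimorphism, hence invertible.

\smallskip
\emph{Step 3: $y$ is $\Sigma$-special.} Regard $D$ as the kernel pair of $R(f)$,
a $\Sigma$-equivalence relation on $R[x]$. The point $R[x]\splito X$, which is in
$\Sigma$, induces the left column point $D\splito R[f]$ between the relations $D$
and $R[f]$. Its restriction to the kernels of the projections $d_0$ is
\[
\begin{pmatrix}0&0\\ c&d\end{pmatrix}\longmapsto
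\begin{pmatrix}0\\ c\end{pmatrix},
\qquad c,d\in K[f],\quad x(c)=x(d).
\]
This is the point $R[K(x)]\splito K[f]$, which is in $\Sigma$ since $K(x)$ is
$\Sigma$-special. By equi-consistency $D\splito R[f]$ is in $\Sigma$, that is,
$R(x)$ is $\Sigma$-special. Step 1 and Lemma \ref{square}(2) now show that $y$ is
$\Sigma$-special.
\end{proof}

The proof does not use that $\phi$ is $\Sigma$-special.

\section{A remark on the hypotheses}\label{remark}

Only Step 3 uses $2$-regularity and equi-consistency. We check that neither can
be omitted from Theorem \ref{lower}.

Let $\EE$ be the category of abelian groups, or that of commutative rings not
necessarily having a unit. It is pointed and regular, and all its points are
strong. Let $\mathcal C$ be a class of objects closed under isomorphisms and
finite limits, and let $\Sigma$ consist of the points with kernel in
$\mathcal C$. Then $\Sigma$ is pullback stable and point-congruous, and the
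$\Sigma$-special maps are those with kernel in $\mathcal C$. Suppose that
$f\colon X\to Y$ is surjective, with $X,K[f]\in\mathcal C$ and
$Y\notin\mathcal C$. Taking $X'=Y'=0$, $\phi=f$ and $u=1_Y$ gives a diagram
\eqref{norm} in which only the lower row fails to be $\Sigma$-exact.

\smallskip
\emph{Without $2$-regularity.} Let $\mathcal C$ be the class of torsion-free
abelian groups, and take $f\colon\ZZ\to\ZZ/2$. Here $\Sigma$ is equi-consistent:
in the notation of the definition, $K[\bar g]$ is the direct sum of $K[g]$ and
the kernel of $K[d_0^R]\to K[d_0^S]$.

\smallskip
\emph{Without equi-consistency.} Let $\mathcal C$ consist of the rings isomorphic
to some $A=(\ZZ/4)^n\times V$, where $V$ is a finite $\mathbb F_2$-vector space
with zero product. Take $f\colon\ZZ/4\to\ZZ/2$. For every idempotent $e$ of such
a ring $A$, the order of $eA$ is a power of $4$. In particular
$\ZZ/2\notin\mathcal C$.

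The class $\mathcal C$ is closed under finite products. Its members embed in
finite powers of $\ZZ/4$, so for equalizers it suffices to consider two maps
$A\to\ZZ/4$. By looking at the idempotents $e_1,\dots,e_n$ of the factors, we see
that each map is a coordinate projection or comes from a linear map
$V\to 2\ZZ/4\ZZ$. Equating two distinct such maps removes one factor $\ZZ/4$ or
replaces $V$ by a subspace. So $\mathcal C$ is closed under finite limits.

Finally, a regular epimorphism of points restricts to a surjection
$h\colon A\to B$ between their kernels. For $2$-regularity we must show that
$A,R[h]\in\mathcal C$ implies $B\in\mathcal C$. Write
$K[h]=I_1\times\dots\times I_n\times V'$. If some $I_i$ were $2\ZZ/4\ZZ$, the
idempotent $(e_i,e_i)$ would generate an ideal of order $8$ in $R[h]$, which is
impossible. So each $I_i$ is $0$ or $\ZZ/4$, and $B\in\mathcal C$.

\end{document}
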